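\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\title[Small Gr\"obner basis algebras with unsolvable problems]{Finite Gr\"obner basis algebras: unsolvable zero divisors problem in quadratic growth and unsolvable nilpotency problem with a PBW basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field we construct a two-generated PI-algebra of quadratic growth which has a finite Gr\"obner basis and an algorithmically unsolvable zero divisors problem. The growth is the least possible: below Gelfand--Kirillov dimension two we give an algorithm. We also show that the nilpotency problem is unsolvable in an explicit algebra whose Gr\"obner basis has the same leading words as that of the polynomial ring in eight variables.
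\end{abstract}

\maketitle

\section{Introduction}

A finite Gr\"obner basis gives every element of an associative algebra a computable normal form, and so solves the equality problem (see \cite{Bergman}). Latyshev asked whether it also allows one to recognize zero divisors and nilpotent elements.

There are positive answers for special classes. Belov, Borisenko and Latyshev solved both problems for automaton monomial algebras (\cite{BBL}). Iyudu recognized one-sided zero divisors in algebras with one-sided limited processing (\cite{Iyudu}).

In 2006 Ivanov-Pogodaev gave a negative answer for zero divisors (\cite{IP}). In 2016 Ivanov-Pogodaev and Malev gave a negative answer for nilpotent elements, together with a shorter example for zero divisors (\cite{IM}). Their algebras have $17$ and $19$ generators and simulate a universal Turing machine. All words in the tape letters are normal there. Hence these algebras have exponentially many normal words, contain free subalgebras, and satisfy no polynomial identity.

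\medskip

Here we ask how small such examples can be. For zero divisors the answer is sharp. The problem is unsolvable in a PI-algebra with two generators, quadratic growth and a finite Gr\"obner basis for the deglex order (Theorem~\ref{th-two}). It is solvable in every algebra with a finite Gr\"obner basis and Gelfand--Kirillov dimension less than two (Theorem~\ref{th-lin}). With more generators the basis can be made quadratic, and the problem is unsolvable already for trinomials in one generator (Theorem~\ref{th-zd}).

The nilpotency problem is solvable in these examples, because they are PI. We show that it is unsolvable in an algebra with $8$ generators and $28$ binomial relations whose normal words are the ordered monomials in the generators, as in the Poincar\'e--Birkhoff--Witt theorem (Theorem~\ref{th-nil}). Thus the number of normal words grows only polynomially. The order used there does not respect length, and the algebra itself has exponential growth. We do not settle whether nilpotency can be unsolvable for a finite Gr\"obner basis algebra of finite Gelfand--Kirillov dimension.

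\medskip

Several ideas come from earlier work. The device of performing one step of a machine by a left multiplication is taken from \cite{IM}. Simulating two-counter machines in order to get small semigroups goes back to Gurevich and Sapir (see the survey \cite{Sapir}); their basic semigroups have unsolvable equality problem, and so have no finite Gr\"obner basis. For nilpotency we use a theorem of Hooper \cite{Hooper}, and we encode a whole Turing machine by one element, as Belk and Bleak \cite{BB} did for the torsion problem in the group $2V$.

\section{The plan of the constructions}

All algebras are associative algebras with unit over a field $\K$. A {\it reduction order} is a well order on words which is preserved by multiplication on both sides. We write each relation with its leading word on the left and use it as a rewriting rule. A word is {\it normal} if it contains no leading word. By the diamond lemma \cite{Bergman}, the relations form a Gr\"obner basis if and only if every word has a unique irreducible form, and it suffices to check this on overlaps and inclusions of leading words. The normal words are then a linear basis.

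Let $A_{\le n}$ be the span in $A$ of the words of length at most $n$. The algebra has {\it quadratic growth} if $\dim A_{\le n}$ lies between two positive multiples of $n^2$. An element $f$ is a {\it zero divisor} if $fg=0$ or $gf=0$ for some $g\ne0$. We write $\nu_\ell(n)$ for the exponent of a prime $\ell$ in $n$.

In the unsolvability results, all relations and test elements have integer coefficients which do not depend on $\K$. So these results hold over every field.

\subsection*{Nilpotency.}
The two halves of a Turing tape are two stacks. We realize a stack by the operations of shifting and doubling a number, and these operations can be sorted into a fixed order. The sum of all moves of a machine is then nilpotent exactly when the machine halts on every tape.

\subsection*{Zero divisors.}
A configuration of a two-counter machine is a word $Q_ix^asy^bR$, and a letter $t$ performs one step. While a step is in progress, the state letter is replaced by a letter $L$ which makes further letters $t$ wait. This keeps the growth quadratic.

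The input is passed to the machine through the spectrum of $t$. For each $n$ we arrange a loop with characteristic polynomial $1-t^{4n}+t^{8n}$, which starts the machine on input $n$ once in every round. The loop generates a finite-dimensional $\K[t]$-module precisely when the machine halts.

\section{Turing machines and Minsky machines}\label{sec-mach}

\subsection*{Turing machines.}
Consider a deterministic Turing machine with one two-sided tape. A {\it configuration} consists of any state $q$ and any contents $\dots a_{-1}a_0a_1\dots$ of the tape, with the head at $a_0$. We write it as a pair of infinite words $(a_{-1}a_{-2}\dots,\ qa_0a_1\dots)$. A step replaces prefixes of these words by means of one of finitely many {\it moves}:
\begin{align*}
(\varnothing,\,qa)&\to(a',\,q') &&\text{for an instruction }(q,a)\to(q',a',\text{right});\\
(b,\,qa)&\to(\varnothing,\,q'ba') &&\text{for an instruction }(q,a)\to(q',a',\text{left})\text{ and a tape symbol }b.
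\end{align*}

The machine is {\it mortal} if it halts from every configuration. Hooper \cite{Hooper} proved that no algorithm decides whether a given machine is mortal. The configurations from which $n$ steps can be made form a decreasing sequence of compact sets. So a machine is mortal if and only if, for some $n$, no configuration admits $n$ steps.

\subsection*{Minsky machines.}
A Minsky machine has finitely many states and two counters $a,b\in\N=\{0,1,\dots\}$. Its configurations are all triples $[i,a,b]$, where $i$ is a state. Each state carries a stop instruction, a jump to a state, or one of the {\it counter instructions}:
\begin{align*}
(a+;j):&\quad\text{add $1$ to $a$ and go to $j$};\\
(a-;j,j'):&\quad\text{if $a>0$, subtract $1$ from $a$ and go to $j$; otherwise go to $j'$};
\end{align*}
and likewise $(b+;j)$ and $(b-;j,j')$. Fix a recursively enumerable set $S\subseteq\N$. We need a version of Minsky's construction \cite{Minsky} which also controls the configurations that are not reachable from an input.

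\begin{proposition}\label{machine}
There is a Minsky machine $\mathcal D$ with a state $\sigma$ such that the following holds for the configurations $w_n=[\sigma,n-1,0]$, $n\ge1$.
\begin{enumerate}
\item[(i)] No configuration of $\mathcal D$ returns to itself after a positive number of steps.
\item[(ii)] If $n=6^k$ with $k\in S$, then the run from $w_n$ halts. If the run from $w_n$ halts, then $\nu_2(n)=\nu_3(n)\in S$.
\item[(iii)] Infinite runs from $w_n$ and $w_{n'}$, $n\ne n'$, have no common configuration.
\end{enumerate}
\end{proposition}

\begin{proof}
Programs with sufficiently many registers, and instructions for adding, subtracting and stopping as above, compute all partial recursive functions \cite{Minsky}. Take such a program $\Pi$ with registers $R_1,\dots,R_d$ which behaves as follows when started with $R_1=e_1$, $R_2=e_2$ and the other registers zero. It copies $e_1,e_2$ to $R_3,R_4$, never changes these two registers again, and halts if and only if $e_1=e_2\in S$. Let $\pi_1=2,\pi_2=3,\dots,\pi_{d+1}=\pi$ be the first $d+1$ primes.

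We build $\mathcal D$ from {\it blocks}. A block depends on a prime $\ell$ and on positive rationals $\kappa_0,\kappa_1$ such that $\ell\kappa_0$ and $\kappa_1$ are integers, and it has two exits. It first empties $a$, adding $1$ to $b$ after every $\ell$ subtractions and keeping the remainder $\rho\in\{0,\dots,\ell-1\}$ in its state. Put $\kappa=\kappa_0$ if $\rho=\ell-1$, and $\kappa=\kappa_1$ otherwise. The block adds $\kappa(\rho+1)-1$ to $a$. Then it empties $b$, adding $\kappa\ell$ to $a$ after each subtraction. It takes the first exit if $\rho=\ell-1$, and the second otherwise.

Thus a block entered with counters $(m-1,0)$ gives $(\kappa_0m-1,0)$ at the first exit if $\ell\mid m$, and $(\kappa_1m-1,0)$ at the second exit if $\ell\nmid m$. From any of its states and with any counters, a block is left in finitely many steps, with $b=0$.

The machine starts at $\sigma$ with a chain of blocks having $\ell=\pi_3,\dots,\pi_{d+1}$ and $\kappa_0=\kappa_1=1$. Their first exits lead to an {\it idle} state, which adds $1$ to $b$ forever. Their second exits lead along the chain, and then to the first instruction of $\Pi$. An instruction of $\Pi$ on $R_j$ becomes a {\it main block} with $\ell=\pi_j$ and with exits as in $\Pi$. For an addition we take $\kappa_0=\kappa_1=\pi\pi_j$. For a subtraction we take $\kappa_0=\pi/\pi_j$ and $\kappa_1=\pi$. A stop of $\Pi$ is a stop of $\mathcal D$.

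A periodic run can visit only main blocks. But $\nu_\pi(a+1)$ increases from one exit of a main block to the next. This proves (i).

If $n$ is divisible by one of $\pi_3,\dots,\pi_{d+1}$, the run from $w_n$ becomes idle with $a=n-1$. Otherwise $n=2^{e_1}3^{e_2}g$ with $g$ prime to all $\pi_j$. After $\tau$ main blocks we then have $a+1=g\pi^\tau\prod_j\pi_j^{R_j}$, where the $R_j$ are the registers of $\Pi$ after $\tau$ steps on input $(e_1,e_2)$. This proves (ii). In both cases any tail of an infinite run determines $n$, since in the second case it determines $g$ and the final values $R_3=e_1$, $R_4=e_2$. This proves (iii).
\end{proof}

Now we allow also {\it linear instructions} $i\to\sum_j\lambda_j\,j$, which send $[i,a,b]$ to the formal sum $\sum_j\lambda_j[j,a,b]$. A jump is a linear instruction with one term, and we regard a stop as the empty sum. Let $\mathcal D^+$ be $\mathcal D$ with twelve new states:
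\[
\begin{array}{ll@{\qquad\qquad}ll}
\alpha:&(a-;\beta,\gamma)&\alpha':&(a-;\beta',\gamma')\\
\beta:&(b+;\alpha)&\beta':&(b+;\alpha')\\
\gamma:&(b-;\delta,\eta)&\gamma':&(b-;\delta',\eta')\\
\delta:&(a+;\gamma)&\delta':&(a+;\gamma')\\
\eta\to&\theta&\eta'\to&\theta'\\
\theta\to&\alpha'&\theta'\to&\alpha'-\alpha+\sigma.
\end{array}
\]

\section{Defining relations for the nilpotency problem}

Take the letters $s_i,x_i,y_i,r_i$, $i=1,2$, and the following relations:
\begin{gather}
y_ix_i=1,\qquad r_is_i=1;\label{n1}\\
x_is_i=s_ix_i^2,\qquad y_is_i=s_iy_i^2;\label{n2}\\
r_ix_i=x_i^2r_i,\qquad r_iy_i=y_i^2r_i;\label{n3}\\
cd=dc\quad\text{for letters $c,d$ with different indices.}\label{n4}
\end{gather}
In \eqref{n4}, $c$ is the letter which stands later in the list
\begin{equation}\label{list}
s_2,\ s_1,\ x_1,\ y_1,\ x_2,\ y_2,\ r_1,\ r_2.
\end{equation}

These $28$ relations define the algebra $\Lambda\otimes\Lambda$, where $\Lambda$ has generators $s,x,y,r$ and relations \eqref{n1}--\eqref{n3} without indices. The algebra $\Lambda$ is the monoid algebra of a Bruck--Reilly extension \cite{Reilly} of the bicyclic monoid. No machine appears in the relations.

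\section{Nilpotency and machine mortality}

\begin{theorem}\label{th-nil}
The relations \eqref{n1}--\eqref{n4} form a Gr\"obner basis whose normal words are
\[
s_2^{n_1}s_1^{n_2}x_1^{n_3}y_1^{n_4}x_2^{n_5}y_2^{n_6}r_1^{n_7}r_2^{n_8},\qquad n_1,\dots,n_8\ge0.
\]
The nilpotency problem in the algebra defined by them is algorithmically unsolvable.
\end{theorem}

We begin with the first assertion.

\begin{proposition}\label{gb-nil}
For a suitable reduction order, the relations \eqref{n1}--\eqref{n4} form a Gr\"obner basis. Its leading words are the words $cd$ with $c$ later than $d$ in \eqref{list}.
\end{proposition}

\begin{proof}
We use wreath product orders (see \cite{Sims}). Suppose that a reduction order is given, and add a new letter $g$. Write a word as $X_0gX_1\cdots gX_n$, where the $X_j$ do not contain $g$. Compare words first by $n$. For equal $n$ compare lexicographically either the tuples $(X_n,\dots,X_0)$ (the {\it right} extension) or the tuples $(X_0,\dots,X_n)$ (the {\it left} extension). Both are well orders. Multiplication by $g$ adds an empty entry to both tuples, and multiplication by an old letter multiplies the same entry of both tuples by that letter. So both extensions are reduction orders.

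Add $x_1,y_1,x_2,y_2$ by right extensions, then $s_1,s_2$ by left extensions, then $r_1,r_2$ by right extensions. Consider a relation other than \eqref{n1}, and let $g$ be its last added letter. The relation has the form $gc=Xg$ if the extension was right, and $cg=gX$ if it was left, with $X$ free of $g$. In both cases the left-hand side is greater. The same is clear for \eqref{n1}.

A word has two projections, obtained by keeping only the letters with one index. The rules \eqref{n4} preserve both projections, and every other rule rewrites one of them by a rule of $\Lambda$. An irreducible word is determined by its projections, which are irreducible. So it suffices to check the overlaps for $\Lambda$. They are $ryx$, $rys$, $rxs$ and $yxs$, and both ways of reducing them give $r$, $y^2$, $x^2$ and $s$ respectively.
\end{proof}

Put $e=1-xy\in\Lambda$. It is a nonzero idempotent, and $ye=ex=0$.

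\begin{lemma}\label{stack}
For $d\ge1$ and $0\le i<2^d$ put $u_i=s^dx^ie$ and $v_i=ey^ir^d$. Then $u_i,v_i\in e\Lambda e$, $v_iu_i=e$, and $v_iu_j=0$ for $i\ne j$.
\end{lemma}

\begin{proof}
We have $v_iu_j=ey^ix^je$, which is $e$ for $i=j$ and $0$ otherwise. By \eqref{n2} and \eqref{n3},
\[
es^d=s^d(1-x^{2^d}y^{2^d}),\qquad r^de=(1-x^{2^d}y^{2^d})r^d.
\]
Since $i<2^d$, we have $y^{2^d}x^ie=0$ and $ey^ix^{2^d}=0$. Hence $eu_i=u_i$ and $v_ie=v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-nil}]
Take a Turing machine, and label its states and tape symbols by distinct numbers less than some $2^d$. For a word $X=i_1\cdots i_m$ in these labels put $u_X=u_{i_1}\cdots u_{i_m}$ and $v_X=v_{i_m}\cdots v_{i_1}$, with $u_\varnothing=v_\varnothing=e$. By Lemma~\ref{stack},
\begin{equation}\label{prefix}
v_Xu_{XZ}=u_Z,\qquad v_{XZ}u_X=v_Z,
\end{equation}
and $v_Xu_Y=0$ if neither of $X,Y$ is a prefix of the other. The element $\langle X,Y\rangle=u_X\otimes u_Y$ is nonzero, because $(v_X\otimes v_Y)\langle X,Y\rangle=e\otimes e$.

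To a move $\mu\colon(X,Y)\to(X',Y')$ attach the element $z_\mu=u_{X'}v_X\otimes u_{Y'}v_Y$, and put $z=\sum_\mu z_\mu$. Let $U,V$ have length at least $2$. Then $z_\mu\langle U,V\rangle=\langle U',V'\rangle$ if $\mu$ takes $(U,V)$ to $(U',V')$, and $z_\mu\langle U,V\rangle=0$ if $\mu$ does not apply. A move shortens each word by at most one letter.

Suppose that a configuration admits $n$ steps. Let $U,V$ be the prefixes of length $n+2$ of its two words. At each step exactly one move applies. So $z^n\langle U,V\rangle$ has the form $\langle U',V'\rangle$, and $z^n\ne0$.

Conversely, let $z^n\ne0$. Then some product $z_{\mu_n}\cdots z_{\mu_1}$ is nonzero. By \eqref{prefix} it equals $u_{X'}v_X\otimes u_{Y'}v_Y$ for some words $X,Y,X',Y'$. For a word $Z$ of length $n+2$, it takes $\langle XZ,YZ\rangle$ to $\langle X'Z,Y'Z\rangle\ne0$. Hence the moves $\mu_1,\dots,\mu_n$ apply in turn to $(XZ,YZ)$. In particular $YZ$ begins with a state. Any other state label in this pair is never read by these moves, so we may replace it by a tape symbol. Extending both words, we get a configuration which admits $n$ steps.

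Therefore $z$ is nilpotent if and only if the machine is mortal. Since $z$ is computed from the machine, Hooper's theorem and Proposition~\ref{gb-nil} finish the proof.
\end{proof}

\section{Defining relations for the zero divisors problem}

We now use a new alphabet, attached to the machine $\mathcal D^+$. Every letter has a {\it left type} and a {\it right type}:
\[
\begin{array}{c|cccccccccc}
\text{letter}&t&L&Q_i&z&H_i,\,G_i&E_i,\,P_i&x&s&y&R\\ \hline
\text{left type}&1&1&1&2&2&2&3&3&4&4\\
\text{right type}&1&2&3&2&3&4&3&4&4&5
\end{array}
\]
The letters $Q_i,G_i,P_i$ exist for all states $i$. The letter $H_i$ exists if $i$ carries a counter instruction, and $E_i$ exists if this instruction is a subtraction. Let $A$ be the algebra with the relations
\begin{align}
&tQ_i=\textstyle\sum_j\lambda_jQ_j&&\text{for }i\to\textstyle\sum_j\lambda_j\,j;\label{d1}\\
&tQ_i=LH_i,\quad H_ix=zH_i&&\text{for counter instructions};\label{d2}\\
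&H_is=G_js&&\text{for }i:(a+;j);\label{d3}\\
&H_is=P_jy&&\text{for }i:(b+;j);\label{d4}\\
&H_is=E_i,\quad zE_i=P_j,\quad LE_i=Q_{j'}s&&\text{for }i:(a-;j,j');\label{d5}\\
&H_is=E_i,\quad E_iy=P_j,\quad E_iR=P_{j'}R&&\text{for }i:(b-;j,j');\label{d6}\\
&zG_j=G_jx,\quad LG_j=Q_jx&&\text{for all }j;\label{d7}\\
&zP_j=G_js,\quad LP_j=Q_js&&\text{for all }j;\label{d8}\\
&cd=0&&\text{for mismatched letters }c,d.\label{d9}
\end{align}
Here $c,d$ are {\it mismatched} if the right type of $c$ differs from the left type of $d$.

The relations \eqref{d2} send a signal $H_i$ to the letter $s$, which separates the counters. The relations \eqref{d3}--\eqref{d6} execute the instruction there. The relations \eqref{d7} and \eqref{d8} bring the new state back and remove $L$.

\section{Zero divisors and halting of the Minsky machine}

Put $\Phi_n=1-t^{4n}+t^{8n}$ and $f_k=\Phi_{6^k}$.

\begin{theorem}\label{th-zd}
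The algebra $A$ is a PI-algebra of quadratic growth, and its relations form a Gr\"obner basis of degree two for a deglex order. The element $f_k$ is a zero divisor in $A$ if and only if $k\in S$.
\end{theorem}

The proof takes several propositions.

\begin{proposition}\label{gb-zd}
The relations \eqref{d1}--\eqref{d9} form a Gr\"obner basis for any deglex order with $t>H_i>E_j>z>L>{}$all other letters. The algebra $A$ has quadratic growth. It has an ideal $J$ such that $J^5=0$ and $A/J$ is commutative.
\end{proposition}

\begin{proof}
Every word on a right-hand side is shorter than the left-hand side or begins with a smaller letter. The leading words are distinct. In \eqref{d1}--\eqref{d8} their first letters are $t,L,z,H_i$ and the $E_i$ of instructions $b-$, while their second letters are the remaining letters. So these leading words do not overlap one another. These rules replace a word by nonempty words with the same left and right types. So every overlap involving \eqref{d9} reduces to $0$ in both ways.

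Let $c$ be one of $Q_i,G_i,P_i$, or the $E_i$ of an instruction $a-$. Then $dc$ is a leading word for every letter $d$, so $c$ can only be the first letter of a normal word. Similarly $H_i$, and the $E_i$ of an instruction $b-$, can only be the last letter. It follows from the table of types that every normal word is a subword of one of
\[
t^mLz^aH_i,\quad t^mLz^aE_i,\quad Q_ix^asy^bR,\quad G_ix^asy^bR,\quad P_iy^bR,\quad E_iy^bR.
\]
Hence there are $O(n)$ normal words of length $n$. There are at least $n$ of them, since the words $x^asy^b$ are normal. The rules do not increase length, so $A$ has quadratic growth.

Let $J$ be generated by the letters other than $t,z,x,y$. Each of these letters raises the type, so a word containing five of them has a mismatch. Thus $J^5=0$. Any two distinct letters among $t,z,x,y$ have product zero, so $A/J$ is commutative.
\end{proof}

We identify a configuration $[i,a,b]$ of $\mathcal D^+$ with the normal word $Q_ix^asy^bR$. Let $M\subset A$ be the span of all configurations, and let $M_0\subset M$ be the span of the configurations of $\mathcal D$.

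\begin{proposition}\label{step}
Left multiplication by $t$ acts on $M$ as one step of $\mathcal D^+$. The same formulas, with $R$ omitted, hold for the words $Q_ix^asy^b$, with one exception: for an instruction $b-$ and $b=0$ the result is $Lz^aE_i$.
\end{proposition}

\begin{proof}
For linear instructions this is \eqref{d1}. For counter instructions, \eqref{d2} gives $tQ_ix^a=Lz^aH_i$. The relations \eqref{d7} and \eqref{d8} give
\[
Lz^aG_j=Q_jx^{a+1},\qquad Lz^aP_j=Q_jx^as.
\]
So $tQ_ix^as$ equals $Q_jx^{a+1}s$ for $(a+;j)$, and $Q_jx^asy$ for $(b+;j)$. For a subtraction it equals $Lz^aE_i$. For $(a-;j,j')$ this is $Q_jx^{a-1}s$ if $a>0$, and $Q_{j'}s$ if $a=0$. For $(b-;j,j')$ we have $Lz^aE_iy=Q_jx^as$ and $Lz^aE_iR=Q_{j'}x^asR$.
\end{proof}

Suppose that a linear operator $t$ acts on a space with a fixed basis. Its {\it graph} has an arrow $c\to c'$ whenever the basis element $c'$ occurs in $tc$.

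\begin{lemma}\label{acyclic}
If the graph has no directed cycles, then every $f\in\K[t]$ with $f(0)=1$ acts injectively.
\end{lemma}

\begin{proof}
Let $v\ne0$. Its support is finite, so it contains an element $c$ which cannot be reached from the support by a path of positive length. The coefficients of $c$ in $v$ and in $fv$ are equal.
\end{proof}

\begin{lemma}\label{coprime}
If $\nu_2(n)=\nu_3(n)\ne k$, then $\Phi_n$ and $f_k$ are coprime in $\K[t]$.
\end{lemma}

\begin{proof}
All roots of $1-X+X^2$ in $\overline\K$ have the same multiplicative order $d$. It is $3$ in characteristic $2$, it is $2$ in characteristic $3$, and it is $6$ otherwise. Fix a prime $\ell\mid d$. If a root of $\Phi_m$ has order $o$, then $o/\gcd(o,4m)=d$, and so $\nu_\ell(o)=\nu_\ell(4m)+1$. A common root of $\Phi_n$ and $\Phi_{6^k}$ would therefore give $\nu_\ell(n)=k$.
\end{proof}

\begin{proposition}\label{kernel}
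The following statements are equivalent:
\begin{enumerate}
\item[(i)] $k\in S$;
\item[(ii)] $f_kv=0$ for some nonzero $v\in M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u_n=[\alpha,n-1,0]$ and $u_n'=[\alpha',n-1,0]$. From $u_n$ the machine reaches $[\gamma,0,n-1]$ in $2n-1$ steps, then $[\eta,n-1,0]$ in $2n-1$ steps, then $u_n'$ in two steps. The primed states behave in the same way, except at the last step. Thus $t^{4n}u_n=u_n'$ and $t^{4n}u_n'=u_n'-u_n+w_n$, so
\begin{equation}\label{loop}
\Phi_nu_n=w_n\in M_0.
\end{equation}
The elements $t^ju_n$, where $n\ge1$ and $0\le j<8n$, are distinct configurations outside $M_0$. Division with remainder now shows that, for polynomials $g_n$ almost all zero,
\begin{equation}\label{divide}
\sum_ng_nu_n\in M_0\iff\Phi_n\mid g_n\text{ for all }n.
\end{equation}
The elements $t^ju_n$ include every configuration with state $\alpha,\beta,\gamma,\delta$, primed or not. The other four new states lead in at most two steps to these states or to $\sigma$. Hence
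\begin{equation}\label{absorb}
t^2M\subseteq M_0+\sum_n\K[t]u_n.
\end{equation}

Let $k\in S$ and $n=6^k$. The run from $w_n$ halts, so $t^jw_n=0$ for some $j$. The element $v=t^ju_n$ is nonzero by \eqref{divide}, and $f_kv=t^jw_n=0$ by \eqref{loop}.

\medskip

Now let $k\notin S$, and let $f_kv=0$ with $v\in M$. Then $v=(1-f_k)^2v\in t^2M$. By \eqref{absorb} and \eqref{loop} we can write $v=v_0+\sum_ng_nu_n$ with $v_0\in M_0$ and $\deg g_n<8n$. By \eqref{divide} there are polynomials $h_n$ such that
\begin{equation}\label{balance}
f_kg_n=h_n\Phi_n,\qquad\deg h_n<\deg f_k,\qquad f_kv_0+\sum_nh_nw_n=0.
\end{equation}

Suppose that the run from $w_n$ halts. Then $\nu_2(n)=\nu_3(n)\ne k$ by Proposition~\ref{machine}(ii). Lemma~\ref{coprime} gives $\Phi_n\mid g_n$, so $g_n=h_n=0$.

Suppose that the run from $w_n$ is infinite. For a configuration $c$ of $\mathcal D$ put $\psi(c)=t^{j-i}$ if $t^ic=t^jw_n$, and $\psi(c)=0$ if there are no such $i,j\ge0$. By Proposition~\ref{machine}(i) the difference $j-i$ depends only on $c$. We obtain a homomorphism of $\K[t]$-modules $\psi\colon M_0\to\K[t,t^{-1}]$. It sends $w_n$ to $1$. It sends $w_{n'}$, $n'\ne n$, to $0$: this is clear for a halting run, and for an infinite run it is Proposition~\ref{machine}(iii). Applying $\psi$ to \eqref{balance}, we get $h_n=-f_k\psi(v_0)$. Since $f_k(0)=1$, the polynomial $f_k$ divides $h_n$ in $\K[t]$. So again $h_n=g_n=0$.

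Thus $v\in M_0$. The graph of $t$ on $M_0$ has no cycles by Proposition~\ref{machine}(i), and Lemma~\ref{acyclic} gives $v=0$.
\end{proof}

\begin{proposition}\label{rest}
If $gf_k=0$ in $A$, then $g=0$. If $f_kg=0$ in $A$, then $g\in M$.
\end{proposition}

\begin{proof}
If $W$ is a normal word, then $Wt$ is normal or equals zero. So Lemma~\ref{acyclic} applies to right multiplication by $t$, which proves the first claim.

For the second claim we apply the lemma to left multiplication by $t$ on $A/M$. The basis consists of the normal words which are not configurations. If such a word $W$ does not begin with a letter $Q_i$, then $tW$ is zero or a longer normal word beginning with $t$. So a cycle can contain only words $Q_ix^a$ and $Q_ix^asy^b$. For a counter instruction we have $tQ_ix^a=Lz^aH_i$, so only linear instructions can act on the words $Q_ix^a$ in a cycle. Append $sR$ or $R$ to the words of the cycle. By Proposition~\ref{step} we get a cycle of configurations in which no instruction $b-$ is executed with $b=0$.

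There is no such cycle. The states of $\mathcal D$ do not lead to new states, and $\mathcal D$ has no cycles. Among the new states, a cycle avoiding the passages $\gamma\to\eta$ and $\gamma'\to\eta'$ stays in $\{\alpha,\beta\}$, in $\{\gamma,\delta\}$, or in a primed copy of one of these sets. But then one counter decreases after every two steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-zd}]
Proposition~\ref{gb-zd} gives the Gr\"obner basis, the growth, and the identity $[X_1,Y_1]\cdots[X_5,Y_5]=0$. The statement about $f_k$ follows from Propositions~\ref{kernel} and~\ref{rest}.
\end{proof}

\begin{rem*}
There is a graded version of cubic growth. Let $\widetilde A=\bigoplus_nA_{\le n}\omega^n\subset A[\omega]$. It is generated by $\omega$ and the elements $c\omega$, where $c$ is a letter. Take $\omega$ as the least generator, homogenize the relations of $A$ by left factors $\omega$, and add the relations saying that $\omega$ is central. The normal words are the powers of $\omega$ followed by normal words of $A$, and they are linearly independent in $\widetilde A$. So $\widetilde A$ has a homogeneous quadratic Gr\"obner basis, and is Koszul by \cite{Priddy}. Its homogeneous element $f_k\omega^{\deg f_k}$ is a zero divisor if and only if $k\in S$.
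\end{rem*}

\section{Passing to two generators}

\begin{theorem}\label{th-two}
Let $\K$ be a field and let $S\subseteq\N$ be recursively enumerable. There are a two-generated PI-algebra $B$ of quadratic growth, with a finite Gr\"obner basis for the deglex order, and a word $T$ such that
\[
1-T^{4\cdot6^k}+T^{8\cdot6^k}\ \text{ is a zero divisor in }B\iff k\in S.
\]
In particular, for a nonrecursive $S$ the zero divisors problem in $B$ is algorithmically unsolvable.
\end{theorem}

Let $c_1<\dots<c_m$ be the letters of $A$. Take two letters $p<q$ and the {\it code words}
\[
\widehat c_i=p^2q^ipq^{m+1-i}
\]
of length $\ell=m+4$. The substitution $W\mapsto\widehat W$ preserves the deglex order. A code word ends with $q$ and contains $p^2$ only at its beginning. So two distinct occurrences of code words never overlap.

Call a word in $p,q$ {\it good} if it has the form $U\widehat WV$, where $W$ is nonempty, $U$ is a proper suffix of a code word and $V$ is a proper prefix of a code word. The words $U,V$ may be empty. The only occurrences of code words in a good word are those forming $\widehat W$, so $U,W,V$ are unique. Call a word {\it short} if it has length less than $2\ell$ and contains no code word. All other words are {\it bad}.

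\begin{lemma}\label{bad}
A word is bad if and only if it contains a bad subword of length at most $2\ell$.
\end{lemma}

\begin{proof}
A subword of a good or short word is good or short. Conversely, take a bad word. If it contains no code word, its prefix of length $2\ell$ is bad. Otherwise write it as $U\widehat WV$, where $W$ is nonempty, $U$ does not end with a code word and $V$ does not begin with one. Suppose that $V$ is not a proper prefix of a code word. Then the last code word of $\widehat W$, followed by the first $\min(\ell,|V|)$ letters of $V$, is bad. The remaining case, where $U$ is not a proper suffix of a code word, is symmetric.
\end{proof}

Define $B$ by the encoded relations \eqref{d1}--\eqref{d9}, together with the relations $X=0$ for all bad words $X$ of length at most $2\ell$.

\begin{proposition}\label{gb-two}
These relations form a Gr\"obner basis. The normal words are the short words and the good words $U\widehat WV$ with $W$ normal in $A$. The algebra $B$ is PI and has quadratic growth.
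\end{proposition}

\begin{proof}
For nonempty $W$, whether $X\widehat WY$ is good or bad depends only on $X$ and $Y$. The relations of $A$ have no constant terms. So the rules take bad words to combinations of bad words, and by Lemma~\ref{bad} the only irreducible form of a bad word is $0$. Short words are irreducible. Rewriting a good word $U\widehat WV$ is the same as rewriting $W$ in $A$. This proves the first two claims, and quadratic growth follows.

The good words span an ideal $I$ of finite codimension in $B$. We regard its elements as matrices over the ideal of $A$ generated by the letters, with rows indexed by the suffixes $U$ and columns by the prefixes $V$. Put $C_{VU}=1$ if $VU$ is empty, $C_{VU}=c_i$ if $VU=\widehat c_i$, and $C_{VU}=0$ otherwise. The product of $X,Y\in I$ is then the matrix $XCY$. Hence $X\mapsto XC$ is a homomorphism from $I$ to a matrix algebra over $A$, and its kernel has square zero. By Proposition~\ref{gb-zd} this matrix algebra has a nilpotent ideal whose quotient is a matrix algebra over a commutative ring. An extension of a PI-algebra by a PI-algebra is PI. So $I$ and $B$ are PI.
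\end{proof}

\begin{proof}[Proof of Theorem \ref{th-two}]
Put $T=\widehat t$. If $X$ is normal, then $XT$ is bad, or else $X=U\widehat W$ and $XT=U\widehat{Wt}$ with $W$ normal and possibly empty. In either case $XT$ is normal or zero. By Lemma~\ref{acyclic}, right multiplication by $f_k(T)$ is injective.

For a proper prefix $V$ of a code word, let $B_V$ be the span of the words $\widehat WV$ with $W$ normal and possibly empty. Left multiplication by $T$ acts on $B_V$ as $t$ acts on $A$. The space $B$ is the direct sum of the $B_V$ and of the span of the remaining normal words. For each remaining word $X$ the word $TX$ is bad, so $f_k(T)X=X$. Thus $f_k(T)$ is a zero divisor in $B$ if and only if $f_k$ is one in $A$. Theorem~\ref{th-zd} and Proposition~\ref{gb-two} complete the proof.
\end{proof}

\section{Algorithms below quadratic growth}

In this section the field $\K$ is computable.

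\begin{theorem}\label{th-lin}
There is an algorithm which, given a finite Gr\"obner basis of an algebra $A$ of Gelfand--Kirillov dimension less than two and an element $f\in A$, decides whether $f$ is a zero divisor and whether $f$ is nilpotent.
\end{theorem}

The reduction order is arbitrary: we use only that $A$ is finitely presented and that linear dependence in $A$ can be tested. By Bergman's gap theorem \cite[Chapter~2]{KL}, a finitely generated algebra either has at least quadratic growth or satisfies $\dim A_{\le n}\le Cn$ for some $C$ and all $n\ge1$. So Theorem~\ref{th-lin} shows that neither the growth nor the number of generators in Theorem~\ref{th-two} can be lowered.

\begin{lemma}\label{codim}
If $\dim A_{\le n}\le Cn$ for all $n\ge1$ and left multiplication by $f$ is injective, then $fA$ has finite codimension.
\end{lemma}

\begin{proof}
Let $f\in A_{\le d}$ with $d\ge1$. The image of $A_{\le n+d}$ in $A/fA$ has dimension at most $\dim A_{\le n+d}-\dim A_{\le n}$. By the growth bound, this difference is at most $Cd+1$ for infinitely many $n$. The images increase and exhaust $A/fA$.
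\end{proof}

\begin{proposition}\label{test}
Suppose that for some $N\ge1$ and every word $w$ of length $N$ we are given an equality $w=u_w+fg_w$ in $A$, where $u_w$ is a combination of shorter words. Then one can decide whether left multiplication by $f$ is injective.
\end{proposition}

\begin{proof}
Let $F$ be the free algebra on the generators, and represent $f$ by an element of $F$. Let $E\subset F$ be the span of the words of length less than $N$. We make $P=E\oplus A$ a right $F$-module. For a letter $c$ and a word $w\in E$, put $(0,g)c=(0,gc)$ and
\[
(w,0)c=\begin{cases}(wc,0),&|wc|<N,\\(u_{wc},g_{wc}),&|wc|=N.\end{cases}
\]
The map $\pi\colon P\to A$, $\pi(u,g)=u+fg$, is a homomorphism of $F$-modules.

Let $Z\subseteq\ker\pi$ be the submodule generated by $(1,0)f-(0,1)$ and by the finitely many elements $(w,0)\rho$, where $w\in E$ is a word and $\rho$ is a defining relator of $A$. Since $P\rho\subseteq Z$ for every $\rho$, the quotient $P/Z$ is an $A$-module. It is generated by $(1,0)$, and $\pi(1,0)=1$. So the composition $A\to P/Z\to A$ is the identity, and its first map is onto. Hence $Z=\ker\pi$. Therefore multiplication by $f$ is injective if and only if the projection $Z\to E$ is injective.

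Let $Z_0$ be the span of the generators of $Z$, and compute $Z_{j+1}=Z_j+\sum_cZ_jc$. If $\dim Z_j>\dim E$ for some $j$, the projection is not injective. Otherwise we reach $Z_{j+1}=Z_j=Z$, and linear algebra gives the answer.
\end{proof}

The next proposition is a direct consequence of classical PI-theory.

\begin{proposition}\label{pi}
Nilpotency of an element is decidable, by one algorithm, in all PI-algebras given by a finite Gr\"obner basis.
\end{proposition}

\begin{proof}
The Jacobson radical of a finitely generated PI-algebra is nil, and its primitive quotients embed in matrix algebras of size at most some $d$ over extensions of $\K$ (see \cite{Rowen}). If $f$ is not nilpotent, then $f^d$ is outside the radical. So for some $r$ there is a representation by $r\times r$ matrices over an extension of $\K$ in which $f^r\ne0$. Conversely, such a representation shows that $f$ is not nilpotent. For fixed $r$, its existence is a question about polynomial equations and inequations in the matrix entries, and commutative Gr\"obner bases decide it. For $r=1,2,\dots$ we test this condition and the equality $f^r=0$ in $A$. One of the tests eventually succeeds.
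\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lin}]
For $n=1,2,\dots$ we test two conditions by linear algebra. The first is that $fg=0$ for some nonzero $g\in A_{\le n}$. The second is that for some $N$ with $1\le N\le n$ all words of length $N$ lie in $A_{\le N-1}+fA_{\le n}$. By Bergman's theorem and Lemma~\ref{codim}, one of them eventually holds. In the first case $f$ is a zero divisor, and in the second we apply Proposition~\ref{test}. Right multiplication is treated symmetrically.

A finitely generated algebra of Gelfand--Kirillov dimension at most one is PI (\cite{SSW}). So Proposition~\ref{pi} decides nilpotency.
\end{proof}

\begin{rem*}
By Proposition~\ref{pi}, the algebra $B$ separates Latyshev's two problems: for nonrecursive $S$, its nilpotent elements can be recognized and its zero divisors cannot. The algebra of Theorem~\ref{th-nil} has exponential growth, because the products of $n$ factors $r_1$ and $x_1r_1$ are the $2^n$ elements $x_1^ar_1^n$, $0\le a<2^n$. An example for nilpotency with finite Gelfand--Kirillov dimension, if one exists, cannot be PI.
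\end{rem*}

\end{document}
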